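\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Position and sharpness of the critical initial fraction for Glauber dynamics in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zero-temperature Glauber dynamics is analyzed rigorously when positive spins initially occupy the top fraction $r$ of a ranking of the vertices, such as the ranking by degree. On random and uncorrelated scale-free networks of large mean degree $d$, the outcome is proved to switch from negative to positive order within an interval of $r$ of width $e^{-c\sqrt d}$. The switch occurs where the positive vertices hold a fraction $1/2+O(1/d)$ of the edge ends. Under degree ranking, the critical fraction is $1/2-1/\sqrt{2\pi d}+O(1/d)$ on the Erd\H{o}s--R\'enyi network and $1/4+O(d^{-1/2})$ on the Barab\'asi--Albert network. The sharpness of the switch also implies that an Erd\H{o}s--R\'enyi network of $N$ vertices orders completely from an unbiased start if $C\log^2N\le d\le N^{1/5}$, and that a bias $e^{-c\sqrt d}$ suffices to order the $d$-regular tree.
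\end{abstract}

\maketitle

Local rules acting on a complex network can produce global order, and the zero-temperature Glauber dynamics of the Ising model is a standard test of when they do. Each spin repeatedly aligns with the majority of its neighbors. On a random network the system may then order, or it may become trapped in a local minimum of the energy \cite{Svenson,Haggstrom,Castellano}. Most of what is known concerns initial spins placed at random.

The placement matters, however. Uchida and Shirayama \cite{US} gave positive spins to the fraction $r$ of vertices with the largest centrality. In their simulations of Erd\H{o}s--R\'enyi (ER) and Barab\'asi--Albert (BA) networks, the final state changed in a step at a critical fraction $r_c<1/2$, and $r_c$ was lower for BA than for ER. They left the origin of the critical point open.

Here the step is proved to exist at large mean degree, its position is calculated, and its width is bounded. The main finding is that on uncorrelated networks the width is exponentially small in the square root of the mean degree.

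Consider a network of $N$ vertices in which $A_{ij}$ counts the edges between $i$ and $j$, with a loop contributing $2$ to $A_{ii}$. The degrees are $k_i$, their sum is $M$, and their mean is $d=M/N$. The volume of a vertex set is $\vol(S)=\sum_{i\in S}k_i$. For spins $\sigma_i=\pm1$, the local field and the degree-weighted magnetization after $\tau$ steps are
\begin{equation}
h_i(\tau)=\sum_jA_{ij}\sigma_j(\tau),\qquad m(\tau)=\frac1M\sum_ik_i\sigma_i(\tau).
\end{equation}
At step $\tau+1$ a uniformly random vertex $v=v_{\tau+1}$ takes the spin $\sgn h_v(\tau)$, with a fair coin deciding when $h_v(\tau)=0$. The sequence $v_1,v_2,\dots$ is called the \emph{schedule}. The positive spins are said to \emph{win} if $m(\tau)\ge0.999$ for all $\tau\ge TN$, where $T=20001$. A negative win is defined symmetrically. The numerical values are merely convenient.

Several earlier results bear on this process. In the mean-field theory of Zhou and Lipowsky \cite{ZL}, the sign of $m$ decides the outcome, so the leading-order criterion below is due to them. The power of high-degree minorities under synchronous updating was studied in Refs.~\cite{Avin,Out}. Rigorous arguments based on graph expansion, for synchronous updating \cite{MNT} or positive temperature \cite{GSS}, need a bias of order $d^{-1/2}$. This is as large as the whole shift of $r_c$ on the ER network.

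For an unbiased start, Gheissari, Newman and Stein \cite{GNS} proved complete ordering on ER networks with $d$ proportional to $N$. At bounded $d$ complete ordering fails \cite{Haggstrom}, and simulations indicate that the degree required grows at least as $\log N$ \cite{Pournaki}. For synchronous updating, where near-complete ordering is conjectured whenever $d\to\infty$ \cite{BCOTT}, Goel and Sah \cite{GS} recently reached $d\ge N^\epsilon$. On the $d$-regular tree, the critical density of positive spins exceeds $1/2$ for $d=3$ \cite{Howard} and tends to $1/2$ as $d\to\infty$ \cite{CM}. For synchronous updating on the tree, Kanoria and Montanari \cite{KM} showed that the critical bias decays faster than any power of $d$.

The initial conditions are now specified as in Ref.~\cite{US}. Given a ranking of the vertices and $r\in\{0,1/N,\dots,1\}$, the top $rN$ vertices start positive and the others negative. The resulting value of $m(0)$ is written $m_0(r)$. All initial states are run with the same network, schedule and coins, which preserves the pointwise order between states. There are therefore random numbers $r_-<r_+$ such that the negative spins win exactly when $r\le r_-$ and the positive spins win exactly when $r\ge r_+$.

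Three network models are treated. In the \emph{configuration model}, vertex $i$ has $k_i$ half-edges, and the $M$ half-edges are joined by a uniformly random perfect matching. In the ER network each pair is joined independently with probability $d/N$. The BA network \cite{BA} starts from one vertex with $b$ loops. Each vertex $t\ge2$ then sends $b$ edges independently to earlier vertices, chosen in proportion to their degrees, so that $d=2b$. The phrase ``with high probability'' (whp) refers to $N\to\infty$.

\begin{theorem}\label{th:cm}
Fix $a,\kappa\in(0,1)$. There are constants $c,C,d_0>0$, depending only on $a$, with the following property. Consider a configuration model with $d\ge d_0$ and $d\,k_{\max}\le N^{1-\kappa}$, in which the set $L=\{i:k_i<ad\}$ has at most $N/4$ elements. Fix any ranking before the matching is drawn; it may depend on the degrees. For large $N$, with probability at least $1-\exp(-cN^\kappa)$:

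(a) The positive spins win whenever $m_0(r)\ge C/d$, and the negative spins win whenever $m_0(r)\le-C/d$.

(b) The width of the step satisfies
\begin{equation}
r_+-r_-\le e^{-c\sqrt d}+3N^{\kappa-1}+|L|/N .
\end{equation}
Moreover, whp, after any win the number of losing spins is eventually at most $2|L|$.
\end{theorem}

For example, take the scale-free degrees $k_i=\lceil k_0(N/i)^{1/(\gamma-1)}\rceil$ with fixed $\gamma>2$ and large $k_0$, adjusting one degree if $M$ is odd. Then $L$ is empty for $a=(\gamma-2)/(2\gamma-2)$, and the degree ranking has $m_0(r)=2r^{(\gamma-2)/(\gamma-1)}-1+O(1/d)$. Thus whp
\begin{equation}
r_\pm=2^{-(\gamma-1)/(\gamma-2)}+O(1/d),\qquad r_+-r_-\le e^{-c\sqrt d}+o(1),
\end{equation}
with constants depending on $\gamma$, and every win ends in the fully ordered state. The constants in the remaining theorems are absolute.

\begin{theorem}\label{th:er}
Consider the ER network with $d_0\le d\le N^{1/5}$. Rank the vertices uniformly at random, or by degree with ties broken at random. The following hold whp.

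(a) One has $r_+-r_-\le e^{-c\sqrt d}+3N^{-11/20}$, and after any win the number of losing spins is eventually at most $2e^{-d/10}N$.

(b) For the degree ranking,
\begin{equation}\label{eq:rc}
r_\pm=\frac12-\frac1{\sqrt{2\pi d}}+O(1/d).
\end{equation}

(c) For fixed $d$ there is a nonrandom $r_c(d)$ with $|r_\pm-r_c(d)|\le e^{-c\sqrt d}+o(1)$. For the random ranking one may take $r_c=1/2$.

(d) If $d\ge C\log^2N$ and the initial spins are independent and unbiased, then all spins agree after $O(N\log N)$ steps.
\end{theorem}

\begin{theorem}\label{th:ba}
Consider the BA network with fixed $d\ge d_0$ and any rule that computes a ranking from the network. Whp the positive spins win whenever $m_0(r)\ge C/\sqrt d$, and the negative spins win whenever $m_0(r)\le-C/\sqrt d$. Furthermore $r_+-r_-=O(d^{-1/2})$ and $r_-\ge1/4-O(d^{-1/2})$. For the degree ranking, $r_\pm=1/4+O(d^{-1/2})$.
\end{theorem}

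\begin{theorem}\label{th:tree}
Run the dynamics with rate-one Poisson clocks on the infinite $d$-regular tree, $d\ge d_0$. Let the initial spins be independent and positive with probability $p>1/2+e^{-c\sqrt d}$. Then almost surely every spin is eventually positive forever.
\end{theorem}

Theorems~\ref{th:er} and \ref{th:ba} prove, for degree ranking and large $d$, the inequalities $r_c^{\rm BA}<r_c^{\rm ER}<1/2$ observed in Ref.~\cite{US}. Theorem~\ref{th:ba} covers all four vertex measures used there. At $d=10$ the first two terms of Eq.~(\ref{eq:rc}) give $0.374$, in line with the reported victory of a minority $r=0.4$, although so small a degree is outside the proved range. In the proofs, $d$ and $N$ are taken sufficiently large, and unnumbered constants $c,C$ may change from line to line.

The evolution after a sizable bias has formed is considered first. Let $\mathcal C$ be the number of edges joining opposite spins, so that $\sigma^{\mathsf T}A\sigma=M-4\mathcal C$. A flip at $v$ lowers $\mathcal C$ by $A_{vv}+|h_v|$, so $\mathcal C$ never increases. Since the chain is finite, it is eventually confined to states in which $\sigma_vh_v\ge0$ for all $v$. Define
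\[
\Delta(x,y)=x^{\mathsf T}Ay-(k\cdot x)(k\cdot y)/M .
\]
The only property of the network needed at this stage is
\begin{equation}\label{eq:Q}
|\Delta(x,y)|\le\eta M\quad\text{for all }x,y\in[-1,1]^N .
\end{equation}
The following lemma is an expansion argument of the kind used in Refs.~\cite{MNT,GSS}.

\begin{lemma}\label{lem:end}
Let a fixed network satisfy (\ref{eq:Q}) with $\eta\le10^{-5}$, and let $k_{\max}\le M/2$. For any initial state, the probability that $m(\tau)\ge20\eta$ for some $\tau\le N$ and yet the positive spins do not win is at most $2\exp(-c\eta^2M/k_{\max})$.
\end{lemma}

\pf{Proof} Suppose $m>0$ and let $W=\{v:h_v\le0\}$. Applying (\ref{eq:Q}) to $1_W$ and $\sigma$ gives $0\ge m\vol(W)-\eta M$, so $\vol(W)\le\eta M/m$. The expected change of $m$ in one step is therefore at least $(1-m-2\eta/m)/N$. This exceeds $5\times10^{-5}/N$ on the interval $10\eta\le m\le0.9999$.

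Start from the first step at which $m\ge20\eta$. The martingale part of $m$ has increments at most $4k_{\max}/M$ and conditional variance at most $4k_{\max}/(NM)$ per step. By Freedman's inequality \cite{Freedman}, it stays within $\eta$ of zero for $2\times10^4N$ steps, except with the stated probability. In that case $m$ exceeds $0.9999$ within this time, without first leaving the interval from below.

Finally, $\sigma^{\mathsf T}A\sigma/M$ is nondecreasing and lies within $\eta$ of $m^2$. Hence $m^2\ge0.9999^2-2\eta>0.999^2$ from then on. One step changes $m$ by at most $1$, so its sign cannot change.
\epf

For the configuration model the following inequality is used (Theorem 2.19 of Ref.~\cite{Wormald}). If a function $X$ of the matching changes by at most $\theta$ when two pairs exchange partners, then
\begin{equation}\label{eq:sw}
\Pr(|X-\E X|\ge\lambda)\le2\exp[-\lambda^2/(\theta^2M)] .
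\end{equation}
For fixed $x,y\in[-1,1]^N$, the quantity $\Delta(x,y)$ has $\theta\le8$ and mean at most $4$ in absolute value. By bilinearity it suffices to check (\ref{eq:Q}) on the $4^N$ pairs of sign vectors. Taking $\lambda=16\sqrt{NM}$ shows that (\ref{eq:Q}) holds with
\[
\eta=17/\sqrt d,
\]
except with probability $e^{-N}$. This value of $\eta$ is used throughout the proof of Theorem~\ref{th:cm}.

Biases smaller than $\eta$ require a different idea. A vertex that has not yet been updated has influenced its neighbors only through its initial spin, so its edges can be traded with those of other such vertices. Gheissari, Newman and Stein \cite{GNS} used a symmetry among such vertices during the first $N^{1/2+\epsilon}$ steps on a dense network, and a related exposure of vertex histories underlies Ref.~\cite{GS}. The version below is an exact identity, valid at every step and for two coupled copies at once.

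Take an urn of $n$ balls with labels $\pm1$ and mean label $\mu$. Let $\Phi_{n,k}(\mu)$ be the expected sign of the sum of $k$ labels drawn without replacement, with $\sgn0=0$. This function is odd and nondecreasing in $\mu$.

\begin{lemma}\label{lem:urn}
For each $K\ge1$ there is $c_K>0$ such that, if $k$ is large in terms of $K$, $n\ge6k^2$ and $-K/\sqrt k\le\mu\le\mu'\le K/\sqrt k$, then
\[
\Phi_{n,k}(\mu')-\Phi_{n,k}(\mu)\ge c_K\sqrt k\,(\mu'-\mu).
\]
\end{lemma}

\pf{Proof} Changing one label from $-1$ to $+1$ raises $\mu$ by $2/n$. It raises $\Phi$ by at least $(k/n)\Pr(|Z|\le1)$, where $Z$ is the sum of $k-1$ draws from the other balls. Those balls have a mean $\nu$ with $|\nu|\le2K/\sqrt k$, and they include at least $n/3$ of each sign. Every hypergeometric probability is thus at least $(1-3k/n)^k\ge1/2$ times the corresponding binomial probability. The central binomial term is at least $ck^{-1/2}(1-\nu^2)^{k/2}\ge ck^{-1/2}e^{-4K^2}$. Summing over the changed labels proves the claim.
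\epf

Now fix the schedule and two initial states $\sigma(0)$ and $\sigma'(0)$, possibly equal. Primes refer to the second copy. The \emph{class} of a vertex is its pair of initial spins. Let $U_\tau=\{v_1,\dots,v_\tau\}$, let $F^s_\tau$ be the set of vertices of class $s$ outside $U_\tau$, and put
\begin{equation}
n^s_\tau=\vol(F^s_\tau),\qquad \mu^s_\tau=\frac1{n^s_\tau}\sum_{w\in F^s_\tau}h_w(\tau).
\end{equation}
Observe that
\begin{equation}\label{eq:mum}
n^s_\tau\,[\mu^s_\tau-m(\tau)]=\Delta(\sigma(\tau),1_{F^s_\tau}).
\end{equation}

\begin{lemma}\label{lem:ex}
In the configuration model there is a filtration $(\mathcal F_\tau)$ to which both trajectories and all $\mu^s_\tau,\mu'^s_\tau$ are adapted, and such that, if $v=v_{\tau+1}\in F^s_\tau$,
\begin{equation}
\E[\sigma_v(\tau+1)\mid\mathcal F_\tau]=\Phi_{n^s_\tau,k_v}(\mu^s_\tau).
\end{equation}
The same identity holds for the primed copy.
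\end{lemma}

\pf{Proof} Let $\Gamma_\tau$ be the group of permutations that rearrange the half-edges within each set $F^s_\tau$ and fix those of $U_\tau$. It acts on matchings and preserves the uniform law. Let $\mathcal F_\tau$ be generated by the first $\tau$ coins and the $\Gamma_\tau$-orbit of the matching. The groups decrease with $\tau$, so this is a filtration. Given $\mathcal F_\tau$, the matching is uniform on its orbit.

Apply $\pi\in\Gamma_\tau$ to the matching. Each neighbor of a vertex in $U_\tau$ is either unchanged, or is replaced by a vertex of the same set $F^s_\tau$. Such vertices have carried identical spins up to step $\tau$. By induction on the steps, both trajectories are unchanged up to step $\tau$, and so they are adapted.

Label each half-edge with the spin, after step $\tau$, at the other end of its edge. For the same reason, the label of $\pi(e)$ in the new matching equals the label of $e$ in the old one. The multiset of labels on $F^s_\tau$, whose mean is $\mu^s_\tau$, is therefore $\mathcal F_\tau$-measurable, and its arrangement is conditionally uniform. Hence $h_v(\tau)$ is the sum of $k_v$ draws without replacement from this multiset. The coin of step $\tau+1$ is independent and has mean zero.
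\epf

The position of the step can now be found. Call an event \emph{negligible} if its probability is at most $\exp(-cN^\kappa)$. A union of polynomially many negligible events is negligible, and so are the exceptional events in Lemma~\ref{lem:end} and (\ref{eq:Q}). Call a vertex \emph{typical} if $ad\le k_i\le4d$. At least $N/2$ vertices are typical, by Markov's inequality and the bound on $|L|$. Note also that $d^2\le dk_{\max}\le N^{1-\kappa}$.

\pf{Proof of Theorem~\ref{th:cm}(a)} By symmetry and a union bound over $r$, it suffices to treat one initial state with $m_0\ge C/d$. By Lemma~\ref{lem:end}, it is enough to show that $m$ reaches $20\eta$ within $N/10$ steps, so assume $m_0<20\eta$. The two classes are the sets $V^\pm$ of initially positive and negative vertices.

Put $p_\tau=1-(1-1/N)^\tau\le\tau/N$. Outside a negligible event, for all $\tau\le N/10$,
\begin{equation}\label{eq:sched}
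\big|\vol(V^\pm\cap U_\tau)-p_\tau\vol(V^\pm)\big|\le\frac Md,\qquad
\Big|\sum_{j\le\tau}k_{v_j}-\tau d\Big|\le\frac Md ,
\end{equation}
and the fraction of typical vertices lying in $U_\tau$ is within $1/d$ of $p_\tau$. The first and last statements follow from Hoeffding's inequality, which applies because the indicators of $u\in U_\tau$ are negatively associated \cite{DR}. The second follows from Bernstein's inequality. Since $\sum_ik_i^2\le k_{\max}M$, each exponent is at least $cN/(dk_{\max})$. Fix such a schedule. Then $n^\pm_\tau\ge M/3$.

The first task is to compare $\mu^s_\tau$ with $m(\tau)$. Write $F=F^s_\tau$. Only spins in $U_\tau$ have changed, so
\[
|\Delta(\sigma(\tau),1_F)|\le|\Delta(\sigma(0),1_F)|+2\sum_{u\in U_\tau}|\Delta(1_u,1_F)| .
\]
For $u\in U_\tau$, the number of edges from $u$ to $F$ is a sum of $k_u$ indicators with mean $n^s_\tau/(M-1)$ and pairwise covariances at most $3/M$. Hence $\E|\Delta(1_u,1_F)|\le3\sqrt{k_u}$. By Cauchy--Schwarz and (\ref{eq:sched}),
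\[
\sum_{u\in U_\tau}\sqrt{k_u}\le\sqrt{\tau\vol(U_\tau)}\le(\tau/N+2/d)N\sqrt d .
\]
Apply (\ref{eq:sw}) with $\lambda=N$ to $\Delta(\sigma(0),1_F)$ and to the sum over $u$. Together with (\ref{eq:mum}), this gives, outside a negligible event,
\begin{equation}\label{eq:close}
|\mu^s_\tau-m(\tau)|\le C\Big(\frac{\tau}{N\sqrt d}+\frac1d\Big)\qquad(\tau\le N/10).
\end{equation}

Divide time into blocks of $\ell=\lceil BN/\sqrt d\,\rceil$ steps, with a constant $B$ chosen below, and set $\delta=\ell/N$. Only the blocks $i=0,\dots,I-1$ with $I=\lceil\log_2d\rceil$ are needed, and $I\ell\le N/10$. A first update of $v$ changes $m$ by $k_v(\sigma_v^{\rm new}-\sigma_v(0))/M$, and a repeated update lowers it by at most $2k_v/M$. Over any initial part of block $i$, these contributions are bounded as follows.
\begin{itemize}
\item By (\ref{eq:sched}), the terms $k_v\sigma_v(0)/M$ sum to at most $\delta m_0+4/d$.
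\item By (\ref{eq:sched}) and $p_{\tau+1}-p_\tau=(1-p_\tau)/N$, the repeated updates have total degree at most $[(i+1)\delta^2+6/d]M$.
\item By Lemma~\ref{lem:ex}, the terms $k_v(\sigma_v^{\rm new}-\Phi)/M$ are martingale differences. By Azuma's inequality their partial sums from time zero stay within $1/d$ of zero, outside a negligible event.
\end{itemize}
Since $\delta$ and $m_0$ are $O(d^{-1/2})$, there is a constant $C_1\ge1$, depending on $B$, such that for $i\ell\le\tau\le(i+1)\ell$
\begin{equation}\label{eq:block}
m(\tau)\ge m(i\ell)+\sum\frac{k_v}M\,\Phi_{n,k_v}(\mu)-\frac{C_1(i+1)}d,\qquad
\mu^\pm_\tau\ge m(\tau)-\frac{C_1(i+1)}d .
\end{equation}
The sum runs over the first updates among steps $i\ell+1,\dots,\tau$. In each term, $n$ and $\mu$ belong to the class of $v$ just before its update.

Suppose that $m<20\eta$ throughout. Then $\mu^\pm_\tau\le23\eta$ by (\ref{eq:Q}) and (\ref{eq:mum}). Put $x_i=2^{i+2}C_1/d$, so that the error terms in (\ref{eq:block}) are at most $x_i/4$, and suppose $m(i\ell)\ge x_i$. Induction on $\tau$ within the block shows that $m(\tau)\ge3x_i/4$, that $\mu^\pm_\tau\ge x_i/2$, and that all terms of the sum are nonnegative.

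By the choice of schedule, the block contains at least $\ell/4$ first updates of typical vertices. By Lemma~\ref{lem:urn} applied to $-\mu$ and $\mu$, each contributes at least $c_1\sqrt d\,x_i/N$, where $c_1$ does not depend on $B$. With $B=5/c_1$ this gives $m((i+1)\ell)\ge2x_i=x_{i+1}$. If $m_0\ge4C_1/d=x_0$, it follows that $m(I\ell)\ge x_I>1$, which is impossible.
\epf

The width of the step is bounded by following the difference between two coupled copies, as in the damage-spreading method \cite{DW}. Each disagreeing vertex has of order $d$ neighbors, and each of these is on the verge of a tie with probability of order $d^{-1/2}$. The disagreement should thus grow at a rate of order $\sqrt d$ until one copy has a sizable bias. Lemma~\ref{lem:ex} makes this precise, and the position of the step does not need to be known.

\pf{Proof of Theorem~\ref{th:cm}(b)} Put $g=\lceil Ne^{-c_2\sqrt d}+N^\kappa\rceil$, with $c_2\le1$ chosen below. Let $\sigma(0)\le\sigma'(0)$ be fixed states that differ at $g$ or more vertices outside $L$. The claim is that, outside a negligible event, either the negative spins win from $\sigma(0)$ or the positive spins win from $\sigma'(0)$. A union bound over pairs of ranked states then gives $N(r_+-r_-)\le g+|L|+1$, which implies (b).

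By monotonicity, assume that the states differ at exactly $g\le N/10$ vertices, all outside $L$. One of the classes $(+,+)$ and $(-,-)$ contains at least $N/5$ typical vertices. Call this class $s$, and drop it from the notation. In the first $N$ steps, a given vertex is never updated with probability $e^{-1}+o(1)$, and is updated exactly once with probability $e^{-1}+o(1)$. The bounded-differences inequality and negative association show that, outside a negligible event, the first $N$ steps have three properties.
\begin{itemize}
\item The set $R$ of typical class-$s$ vertices that are never updated has $|R|\ge N/20$.
\item At least $N/20$ typical class-$s$ vertices are updated exactly once. Call the steps at which they are updated \emph{useful}.
\item At least $g/4$ of the initially differing vertices are never updated.
\end{itemize}
Fix such a schedule. For $\tau\le N$ one has $R\subseteq F_\tau$, so $n_\tau\ge\vol(R)\ge aM/20$.

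Next, outside a negligible event, the number $e(D,R)$ of edges from $D$ to $R$ satisfies
\begin{equation}\label{eq:R}
e(D,R)\ge a^2d|D|/4000\quad\text{for all $D$ disjoint from $L\cup R$ with $|D|\ge g/4$}.
\end{equation}
To see this, fix $D$ and expose in turn the partners of $q=\lceil ad|D|/50\rceil$ unmatched half-edges of $D$. This is possible because $2q\le\vol(D)$. Since $q\le aM/40$, each partner lies in $R$ with conditional probability at least $a/40$. By Chernoff's bound, fewer than $aq/80$ of them do so with probability at most $e^{-aq/320}\le e^{-cd|D|}$. For $z\ge g/4$ there are at most $(eN/z)^z\le(4e^{1+\sqrt d})^z$ sets of size $z$. The union bound is therefore at most $e^{-g}$.

Let $D_\tau$ be the set of vertices outside $L$ at which the copies differ after step $\tau$, and which are not updated in steps $\tau+1,\dots,N$. These sets are adapted, increase with $\tau$, and are disjoint from $R$. Also $|D_0|\ge g/4$. Call a time $\tau$ \emph{open} if
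\begin{equation}\label{eq:open}
|\mu_\tau|,\,|\mu'_\tau|\le\frac{40\eta}a\qquad\text{and}\qquad\mu'_\tau-\mu_\tau\ge\frac{a^2|D_\tau|}{2000N}.
\end{equation}
This is an $\mathcal F_\tau$-measurable condition.

Let $\mathcal E$ be the event that (\ref{eq:Q}) and (\ref{eq:R}) hold, and that $m(\tau)>-20\eta$ and $m'(\tau)<20\eta$ for all $\tau\le N$. On $\mathcal E$ every $\tau\le N$ is open. Indeed, $m\le m'$ gives $|m|,|m'|<20\eta$, so the first condition follows from (\ref{eq:mum}). The second follows from $\mu'_\tau-\mu_\tau\ge2e(D_\tau,R)/M$.

Suppose that $\tau$ is open and step $\tau+1$ is useful. Since $\sigma\le\sigma'$, Lemmas~\ref{lem:ex} and \ref{lem:urn} show that $v=v_{\tau+1}$ joins $D_{\tau+1}$ with conditional probability
\begin{equation}\label{eq:birth}
\tfrac12\big[\Phi_{n_\tau,k_v}(\mu'_\tau)-\Phi_{n_\tau,k_v}(\mu_\tau)\big]\ge c_3\sqrt d\,|D_\tau|/N ,
\end{equation}
where $c_3$ depends only on $a$.

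Group the useful steps into consecutive blocks of $\lceil4N/(c_3\sqrt d)\rceil$ steps. There are $J\ge c_3\sqrt d/100$ complete blocks. Consider a block that begins with $|D|=z$. If all its steps are taken from open times, then the conditional probabilities (\ref{eq:birth}) add up to at least $4z$. Let $X$ count the vertices that have joined in the block, and let $P$ be the running sum of their conditional joining probabilities over its steps. Then $\exp[-X+(1-e^{-1})P]$ is a supermartingale. The probability that all steps are taken from open times and yet $X<z$ is thus at most $\exp[z-4(1-e^{-1})z]\le e^{-z}$.

Consequently, except with probability $Je^{-g/4}$, the set $D$ doubles in every block on $\mathcal E$. This gives $|D_N|\ge2^Jg/4$, which exceeds $N$ if $c_2=\min(1,c_3/200)$. Hence $\mathcal E$ is negligible. Outside a negligible event, therefore, either $m\le-20\eta$ or $m'\ge20\eta$ at some step $\tau\le N$. Lemma~\ref{lem:end} and its mirror image prove the claim.
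\epf

The state reached after a win is described next, which completes Theorem~\ref{th:cm}. For the ER network, take $a=2/5$ and define $L$ using the realized mean degree $M/N$, which is $(1+o(1))d$ whp.

\begin{lemma}\label{lem:fin}
In the settings of Theorems~\ref{th:cm} and \ref{th:er}, whp the network has the following properties. After a positive win, the set $S_\tau$ of negative spins eventually has at most $2|L|$ elements. If $L$ is empty, then for any initial state and $\tau\ge TN$,
\begin{equation}\label{eq:decay}
\E[\vol(S_\tau);\ \text{positive win}]\le2M\exp[-(\tau-TN)/(2N)] ,
\end{equation}
where the expectation is over the dynamics.
\end{lemma}

\pf{Proof} The first step is to show that whp every set $S$ with $w=\vol(S)\le M/2000$ and $z=|S|>2|L|$ spans at most $w/8$ edges. Such a set has $w\ge azM/(2N)$.

In the configuration model, each exposed partner of a half-edge of $S$ lies in $S$ with conditional probability at most $2w/M$. The probability that $S$ spans more than $w/8$ edges is therefore at most
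\[
2^w(2w/M)^{w/8}=(512w/M)^{w/8}\le(256az/N)^{adz/16}.
\]
The last step uses that the middle expression decreases in $w$ for $w\le M/2000$. In the ER network, a violating set has $z\le N/400$ and spans at least $dz/50$ edges. For a given set this has probability at most $(25ez/N)^{dz/50}$. Both bounds have the form $(Kz/N)^{cdz}$ with $Kz/N\le0.3$. The union bound is then $\sum_z[eK(Kz/N)^{cd-1}]^z=o(1)$.

After a positive win, $\vol(S_\tau)\le M/2000$ for all $\tau\ge TN$. If $S=S_\tau$ has more than $2|L|$ elements and spans $e(S)$ edges, then
\[
\sum_{v\in S}h_v=\vol(S)-4e(S)\ge\tfrac12\vol(S)>0,\qquad\tfrac34\vol(S)\le\mathcal C\le\vol(S).
\]
Some negative spin thus has a positive field, which is impossible in the states to which the chain is eventually confined. If $L$ is empty, the same inequalities show that one step lowers $\mathcal C$ by at least $\mathcal C/(2N)$ in expectation, as long as $m\ge0.999$. Iterating this from step $TN$ gives (\ref{eq:decay}).
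\epf

The results for the ER network follow by conditioning on its degrees.

\pf{Proof of Theorem~\ref{th:er}} Standard binomial estimates give, whp, $k_{\max}\le d\log N$ and $|L|\le e^{-d/10}N$. Given its degrees, the ER network is a configuration model conditioned to have no loops or multiple edges. McKay \cite{McKay} showed that for $k_{\max}=o(M^{1/4})$ this condition has probability $\exp[-\lambda-\lambda^2+o(1)]$, where $\lambda=\sum_ik_i(k_i-1)/(2M)$. Here that probability is at least $\exp(-N^{2/5}\log^2N)$. Theorem~\ref{th:cm} applies with $\kappa=9/20$, and its failure probability $\exp(-cN^{9/20})$ remains $o(1)$ after the conditioning. Together with Lemma~\ref{lem:fin}, this proves (a).

For (b), the Berry--Esseen and Chebyshev inequalities give the following whp. The fraction of degrees above $d$ is $1/2+O(d^{-1/2})$. Each of the intervals $(d,d+\sqrt d\,]$ and $[d-\sqrt d,d]$ contains at least a quarter of the degrees. Finally, $N^{-1}\sum_i|k_i-d|=\sqrt{2d/\pi}+O(1)$. For $|r-1/2|\le d^{-1/2}$, the ranked state therefore differs from $\sgn(k_i-d)$ at $O(N/\sqrt d)$ vertices, each with $|k_i-d|\le\sqrt d$. Hence
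\[
\sum_ik_i\sigma_i(0)=(2r-1)dN+\sum_i|k_i-d|+O(N),
\]
so that
\[
m_0(r)=2r-1+\sqrt{2/(\pi d)}+O(1/d).
\]
Theorem~\ref{th:cm}(a) now gives Eq.~(\ref{eq:rc}).

For (c), run the same chain with rate-one Poisson clocks. Generate the ranking from the scores $k_v+u_v$ or $u_v$, where the $u_v$ are independent and uniform on $(0,1)$. Make a vertex positive if its score exceeds the upper $r$-quantile of the limiting score distribution. This produces a ranked state with $rN+o(N)$ positive spins.

An influence that reaches a vertex from distance $j$ by time $t$ requires a self-avoiding path with $j$ clock rings in order. The expected number of such paths is at most $(dt)^j/j!$, which tends to zero with $j$. Each spin at time $t$ is thus approximated by a function of a bounded neighborhood. By local convergence in probability of the ER network \cite{Hofstad}, the value of $m$ at time $T+1$ converges in probability to a constant $f(r)$, nondecreasing in $r$.

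By that time more than $TN$ steps have been made whp. Hence $f(r)\ge0$ implies $r_-\le r+o(1)$, and $f(r)\le0$ implies $r_+\ge r-o(1)$. Part (a) now gives (c) with $r_c=\inf\{r:f(r)\ge0\}$. For the random ranking, spin-flip symmetry gives $f(1/2)=0$, so $r_c=1/2$ may be used.

For (d), independent unbiased spins are obtained from a random ranking by choosing $rN$ independently from the binomial law with parameters $N$ and $1/2$. If $d\ge C\log^2N$, then by (a) whp at most $4N^{9/20}$ values of $rN$ lie strictly between $Nr_-$ and $Nr_+$. Each value has probability at most $N^{-1/2}$, so whp one of the two spins wins. The set $L$ is empty whp, and (\ref{eq:decay}) shows that whp no losing spin remains after $TN+4N\log N$ steps.
\epf

The BA network is not a configuration model, so it is treated through Lemma~\ref{lem:end} alone.

\pf{Proof of Theorem~\ref{th:ba}} For a sign vector $y$, let $Y_t=\sum_{i\le t}k_i(t)y_i$, where $k_i(t)$ is the degree once $t$ vertices are present. Let $Z_t(y)$ be the sum of $y$ over the $b$ targets of vertex $t$. Then
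\[
Y_t=Y_{t-1}+by_t+Z_t(y),\qquad Z_t(y)=\frac{Y_{t-1}}{2(t-1)}+\xi_t(y),
\]
where the $\xi_t$ are martingale differences. The sum $\sum_{t=2}^nx_t\xi_t(y)$ involves only the first $n$ coordinates of the sign vectors $x$ and $y$. By Azuma's inequality, applied to the individual edge choices, its absolute value exceeds $3n\sqrt b$ with probability at most $2e^{-9n/2}$. Take a union bound over the $4^n$ choices and over $n\ge\log N$, and use the trivial bound for smaller $n$. Whp, for all $n$, $x$ and $y$,
\begin{equation}\label{eq:xi}
\Big|\sum_{t=2}^nx_t\xi_t(y)\Big|\le3n\sqrt b+2b\log N .
\end{equation}

The recursion has the solution $Y_n=2by_1\beta_{1,n}+\sum_{t=2}^n\beta_{t,n}(by_t+\xi_t)$, where
\[
\beta_{t,n}=\prod_{u=t}^{n-1}\Big(1+\frac1{2u}\Big)=\sqrt{n/t}\,[1+O(1/t)],\qquad
\beta_{t,n}-\beta_{t+1,n}=O(\sqrt n\,t^{-3/2}).
\]
Summation by parts and (\ref{eq:xi}) give
\begin{equation}\label{eq:Y}
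Y_n=b\sqrt n\sum_{t\le n}\frac{y_t}{\sqrt t}+O(n\sqrt b+b\sqrt n\log N).
\end{equation}
Write $\phi(y)=\sum_{t\le N}y_t/\sqrt t$. Insert (\ref{eq:xi}) and (\ref{eq:Y}) into $x^{\mathsf T}Ay=2bx_1y_1+\sum_{t\ge2}[x_tZ_t(y)+y_tZ_t(x)]$. This yields
\[
x^{\mathsf T}Ay=\tfrac b2\phi(x)\phi(y)+O(N\sqrt b),\qquad k\cdot y=b\sqrt N\phi(y)+O(N\sqrt b).
\]
Since $M=2bN$ and $|\phi|\le2\sqrt N$, property (\ref{eq:Q}) holds with $\eta=C/\sqrt d$.

The sum $Q_t=\sum_ik_i(t)^2$ satisfies $\E Q_t\le\frac t{t-1}\E Q_{t-1}+2b^2$. Thus $\E Q_N=O(b^2N\log N)$, and whp $k_{\max}\le N^{2/3}$. Lemma~\ref{lem:end} and a union bound over $r$ prove the first assertion. Every degree is at least $b$, so $m_0(r)$ increases with slope at least $1$. Hence $r_+-r_-=O(d^{-1/2})$.

Among states with $rN$ positive spins, $\phi$ is largest when the oldest vertices are positive, and it then equals $2\sqrt N(2\sqrt r-1)+O(1)$. The largest possible value of $m_0(r)$ is therefore $2\sqrt r-1+O(d^{-1/2})$, and the degree ranking attains it. The remaining assertions follow.
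\epf

The infinite tree is reached as a limit of finite networks.

\pf{Proof of Theorem~\ref{th:tree}} The $d$-regular configuration model has $L=\emptyset$ and converges locally in probability to the tree \cite{Hofstad}. Theorem~\ref{th:cm}(b) and the argument for Theorem~\ref{th:er}(c) show that, for a random ranking, whp $r_+\le1/2+e^{-c\sqrt d}+o(1)$. From independent spins of density $p$, the positive spins therefore win whp. Let $N\to\infty$ in (\ref{eq:decay}) at a fixed continuous time $t$. This shows that a given vertex of the tree is negative at time $t$ with probability at most $Ce^{-t/2}$. A spin flips at rate at most one, so the expected number of its flips from negative to positive is at most $\int_0^\infty Ce^{-t/2}dt<\infty$. The spin thus settles almost surely, and the same bound forces its final value to be positive.
\epf

In summary, the critical fraction seen in Ref.~\cite{US} on ER and BA networks is, at large mean degree and under degree ranking, the point at which the positive vertices hold about half of the edge ends. On uncorrelated networks this criterion is accurate to $O(1/d)$, which is fine enough to determine the shift below $1/2$ on the ER network. The step itself is much narrower than this error, because a small difference between initial states is amplified by a factor $e^{c\sqrt d}$ within one sweep unless a decisive bias appears first. The same amplification gives complete ordering from an unbiased start at polylogarithmic degree, and a stretched-exponential bound on the critical bias of regular trees.

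Several matters remain open. The constants have not been optimized, so the theorems do not reach the degrees $10$ and $18$ simulated in Ref.~\cite{US}. The clustered networks of that study, with their coexisting domains, are not treated. Lemma~\ref{lem:ex} requires exchangeable half-edges. The $e^{-c\sqrt d}$ width is therefore not proved for the BA network itself, nor for rankings by closeness, betweenness or clustering. The restriction $d\le N^{1/5}$ comes from the passage to simple graphs and is presumably unnecessary. Finally, no lower bound on the width is given, and the degree needed for ordering from an unbiased start is still undetermined between the orders $\log N$ and $\log^2N$.

\begin{thebibliography}{99}
\bibitem{Svenson} P. Svenson, Phys. Rev. E \textbf{64}, 036122 (2001).
\bibitem{Haggstrom} O. H\"aggstr\"om, Physica A \textbf{310}, 275 (2002).
\bibitem{Castellano} C. Castellano, V. Loreto, A. Barrat, F. Cecconi, and D. Parisi, Phys. Rev. E \textbf{71}, 066107 (2005).
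\bibitem{US} M. Uchida and S. Shirayama, \emph{Effect of initial conditions on Glauber dynamics in complex networks}, arXiv:cond-mat/0702482.
\bibitem{ZL} H. Zhou and R. Lipowsky, Proc. Natl. Acad. Sci. USA \textbf{102}, 10052 (2005).
\bibitem{Avin} C. Avin, Z. Lotker, A. Mizrachi, and D. Peleg, \emph{Majority vote and monopolies in social networks}, in Proc. ICDCN (2019).
\bibitem{Out} C. Out and A. N. Zehmakan, arXiv:2109.14265.
\bibitem{MNT} E. Mossel, J. Neeman, and O. Tamuz, Auton. Agents Multi-Agent Syst. \textbf{28}, 408 (2014).
\bibitem{GSS} R. Gheissari, A. Sly, and Y. Sohn, arXiv:2505.15783.
\bibitem{GNS} R. Gheissari, C. M. Newman, and D. L. Stein, J. Stat. Phys. \textbf{172}, 1009 (2018).
\bibitem{Pournaki} A. Pournaki, E. Olbrich, S. Banisch, and K. Klemm, arXiv:2209.09325.
\bibitem{BCOTT} I. Benjamini, S.-O. Chan, R. O'Donnell, O. Tamuz, and L.-Y. Tan, Stoch. Process. Appl. \textbf{126}, 2719 (2016).
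\bibitem{GS} G. Goel and A. Sah, \emph{Majority dynamics on sparse random graphs}, arXiv:2609.14957.
\bibitem{Howard} C. D. Howard, J. Appl. Probab. \textbf{37}, 736 (2000).
\bibitem{CM} P. Caputo and F. Martinelli, Probab. Theory Relat. Fields \textbf{136}, 37 (2006).
\bibitem{KM} Y. Kanoria and A. Montanari, Ann. Appl. Probab. \textbf{21}, 1694 (2011).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).
\bibitem{Freedman} D. A. Freedman, Ann. Probab. \textbf{3}, 100 (1975).
\bibitem{Wormald} N. C. Wormald, \emph{Models of random regular graphs}, in Surveys in Combinatorics 1999 (Cambridge University Press, 1999), p. 239.
\bibitem{DR} D. Dubhashi and D. Ranjan, Random Struct. Algorithms \textbf{13}, 99 (1998).
\bibitem{DW} B. Derrida and G. Weisbuch, Europhys. Lett. \textbf{4}, 657 (1987).
\bibitem{McKay} B. D. McKay, Ars Combin. \textbf{19A}, 15 (1985).
\bibitem{Hofstad} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol. 2 (Cambridge University Press, 2024), Chaps. 2 and 4.
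\end{thebibliography}

\end{document}
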